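\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbf{K}_\beta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Ornstein-Zernike theory for Ising ferromagnets\\ by half-space regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Ornstein-Zernike asymptotics, and of the
accompanying regularity of the correlation length, for finite-range Ising
ferromagnets in all dimensions and throughout the high-temperature phase. The
proof compares the model with its restriction to a half-space and needs no
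coarse-graining.
\end{abstract}

Ornstein and Zernike~\cite{OZ} predicted that a noncritical pair correlation
function $G$ decays like $|x|^{-(d-1)/2}e^{-\xi|x|}$. They wrote $G$ as the
solution of a convolution equation,
\[
G=C+C*G ,
\]
and postulated a \emph{mass gap}: the kernel $C$ decays at a strictly larger
exponential rate than $G$. From there the prediction follows by Fourier
analysis. The difficulty of a rigorous treatment lies in producing such an
equation and in proving the gap.

This was done first in perturbative regimes~\cite{AK,PL,BF}, and then in the
whole subcritical regime for self-avoiding walks~\cite{CC,Io} and Bernoulli
percolation~\cite{CCC,CI}. The Ising model was settled by Campanino, Ioffe and
Velenik~\cite{CIV-L,CIV}. They coarse-grain random lines into skeletons, produce
break points by a finite energy argument, prove a mixing estimate for the
weights of the resulting pieces, and analyse a Ruelle operator on a countable
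alphabet. Later work~\cite{OV,AOV} replaces the operator by a walk with
independent steps, but keeps the coarse-graining and the cone points. Closest in
spirit to what follows is the work of D'Alimonte and Manolescu~\cite{DM} on the
planar random-cluster model. They avoid skeletons by exploring a cluster slab by
slab, and they expect their strategy to extend to higher dimensions.

In this Letter we prove the theorem of~\cite{CIV-L,CIV} without skeletons, cone
points, path surgery, mixing estimates or spectral theory. Let $J_v=J_{-v}\ge0$,
$v\in\Z^d$, vanish for $|v|>R$, and consider the formal Hamiltonian
$-\frac12\sum_{x,y}J_{y-x}\sigma_x\sigma_y$. As usual, the set
$V=\{v\neq0:J_v>0\}$ is assumed to generate $\Z^d$. (Otherwise the two-point
function vanishes off the subgroup generated by $V$, and the theorem should be
applied to that subgroup.) Write $g(x)=\langle\sigma_0\sigma_x\rangle_\beta$ for
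the two-point function of the free infinite-volume state. The high-temperature
region $0<\beta<\beta_c$ is defined by
\begin{equation}\label{chi}
\chi_\beta=\sum_{x}g(x)<\infty .
\end{equation}
By~\cite{ABF}, $\beta_c$ is the usual critical point, and the Gibbs state is
unique for $\beta<\beta_c$. For a function $f$ on $\Z^d$ put
$\hat f(z)=\sum_x f(x)e^{(z,x)}$. Let $\K$ be the closure of the domain of
convergence $\{s\in\R^d:\hat g(s)<\infty\}$, and let
$\xi_\beta(n)=\sup_{s\in\K}(s,n)$ be its support function.

\begin{thm}\label{main}
Let $d\ge1$ and $0<\beta<\beta_c$. There is a strictly positive analytic function
$\Psi_\beta$ on $\mathbb S^{d-1}$ such that, as $|x|\to\infty$ and uniformly in
$n_x=x/|x|$,
\begin{equation}\label{OZ}
\langle\sigma_0\sigma_x\rangle_\beta=
\frac{\Psi_\beta(n_x)}{|x|^{(d-1)/2}}\,e^{-\xi_\beta(n_x)|x|}\,(1+o(1)).
\end{equation}
The inverse correlation length $\xi_\beta$ is analytic on $\mathbb S^{d-1}$. The
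boundary $\partial\K$ is analytic and strictly convex, and its Gaussian curvature
satisfies $\min_{\partial\K}\kappa_\beta>0$.
\end{thm}

For $d=1$ the boundary consists of two points and we set $\kappa_\beta=1$.

Let $\E$ be the set of edges $e=\{a,b\}$ with $b-a\in V$, and put $J_e=J_{b-a}$,
$\tau_e=\tanh\beta J_e$ and $\sigma_e=\sigma_a\sigma_b$. For $E\subset\E$, let
$\langle\cdot\rangle_E$ be the free state in which only the couplings in $E$ are
kept. We write
\[
G_E(x,y)=\langle\sigma_x\sigma_y\rangle_E,\qquad g_E(x)=G_E(0,x),\qquad
\text{so that } g=g_\E .
\]
For $S\subset\Z^d$, $E\ominus S$ denotes the set of edges of $E$ with no endpoint
in $S$. Besides~\eqref{chi}, we use only the following three classical facts about
the model.

\begin{itemize}
\item \textbf{Griffiths' inequalities}~\cite{Gr,KS}\textbf{:} The expectation of a
product of spins is nonnegative and nondecreasing in $E$. For infinite $E$ it is
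the supremum over the finite subsets of $E$. In particular
$G_E(x,y)\le g(y-x)\le1$, and $G_{E_k}\uparrow G_E$ when $E_k\uparrow E$. Moreover,
\begin{equation}\label{GKS}
G_E(x,z)\ge G_E(x,y)\,G_E(y,z),\qquad
\langle\sigma_e\rangle_E\ge\tau_e\quad(e\in E).
\end{equation}

\item \textbf{Removal of an edge:} Since $e^{\beta J_e\sigma_e}$ is proportional to
$1+\tau_e\sigma_e$, for $e\in E$ and any local function $\varphi$,
\begin{equation}\label{edge}
\langle\varphi\rangle_E=
\frac{\langle\varphi\rangle_{E\setminus e}
+\tau_e\langle\varphi\,\sigma_e\rangle_{E\setminus e}}
{1+\tau_e\langle\sigma_e\rangle_{E\setminus e}} .
\end{equation}

\item \textbf{Switching lemma}~\cite{GHS,Ai}\textbf{:} Let $E$ be finite. A current
$\bn:E\to\{0,1,\dots\}$ has weight $W(\bn)=\prod_e(\beta J_e)^{\bn_e}/\bn_e!$, and
$\partial\bn$ is the set of sites where its degree is odd. With
$Z_E(A)=\sum_{\partial\bn=A}W(\bn)$ one has
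$\langle\prod_{x\in A}\sigma_x\rangle_E=Z_E(A)/Z_E(\emptyset)$. Writing
$ab=\{a\}\triangle\{b\}$,
\begin{equation}\label{switch}
Z_E(A)\,Z_E(ab)=\sum_{\partial\bn=A\triangle ab,\ \partial\bn'=\emptyset}
W(\bn)W(\bn')\,\mathbf 1\{a\leftrightarrow b\},
\end{equation}
where connections and clusters refer to the edges on which $\bn+\bn'>0$.
\end{itemize}

\head{Self-avoiding Walks}
The mechanism is easiest to see for this simpler model; the present paragraph is
motivation only. Tilt the walk by a vector just inside the domain of convergence,
and measure heights along that vector. Whenever the walk reaches a record height,
let it attempt never to go below that height again. Its past is out of the way,
so the successful continuations are just the half-space walks. If these carry a
fixed fraction of the weight of all walks, every attempt succeeds with
probability bounded away from zero. A failed attempt climbs, falls back, and must
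climb again before the next attempt starts. It crosses a slab three times but
gains from the tilt only once, so its size has an exponential tail. The first
success thus comes after a geometric number of short failures, and this is the
mass gap.

The scheme of repeated attempts is borrowed from random walks in random
environments~\cite{SZ}. In the Ising model the past influences the future even
without touching it. As in the splitting technique for Markov
chains~\cite{AN,Nu}, we shall subtract a part common to all pasts. This part is
the half-space two-point function, and the main point is that what remains is
exactly a sum of failed attempts.

\head{Ising Model}
We need two expansions of a two-point function into other two-point functions,
with nonnegative coefficients. Both are forms of known representations. The first
is the random line~\cite{Ai,PV} stopped on leaving a set.

\begin{lem}\label{exit}
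For $E\subset\E$, $S\subset\Z^d$ and $u\in\Z^d$, there is a countable expansion
\[
G_E(u,\cdot)=r+\sum_i w_i\,G_{E_i}(y_i,\cdot),\qquad
w_i>0,\quad y_i\notin S,\quad E_i\supset E\ominus S,
\]
where $r\ge0$ vanishes off $S$, and each $y_i$ is either $u$ or a neighbour of a
site of $S$. For every $y$,
\begin{equation}\label{weights}
r(y)+\sum_{i:\,y_i=y}w_i\le g(y-u).
\end{equation}
\end{lem}

\begin{proof}
Call $wG_D(y,\cdot)$ a term of weight $w$ at $y$. Since $G_D(y,y)=1$, any expansion
of $G_E(u,\cdot)$ into such terms and a nonnegative remainder
satisfies~\eqref{weights}: evaluate it at $y$.

Start from the single term $G_E(u,\cdot)$, and treat the terms at sites $y\in S$ as
follows. If $y$ is isolated in $D$, then $G_D(y,\cdot)=\delta_y$ and the term is
moved to $r$. Otherwise take the first edge $e=\{y,y'\}$ of $D$ at $y$, in some
fixed order, and substitute the following case of~\eqref{edge}:
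\begin{equation}\label{step}
G_D(y,\cdot)=\frac{G_{D\setminus e}(y,\cdot)+\tau_e\,G_{D\setminus e}(y',\cdot)}
{1+\tau_e\,G_{D\setminus e}(y,y')} .
\end{equation}
Each step deletes an edge touching $S$, so the procedure terminates if $S$ is
finite. For infinite $S$, run it with $S\cap\{|y|\le L\}$ for $L=1,2,\dots$, each
stage continuing the previous one. By~\eqref{weights}, the terms still located in
$S$ after stage $L$ have total weight at most $\sum_{|y|>L}g(y-u)$. By~\eqref{chi}
they disappear in the limit.
\end{proof}

Lemma~\ref{exit} contains Simon's proof of exponential decay~\cite{Si}. Take
$S=\{|y|\le L\}$ with $\theta=\sum_{|y|>L}g(y)<1$. Then
$g(x)\le\theta\max_{|y|\le L+R}g(x-y)$ for $|x|>L$, and hence
$g(x)\le\theta^{\lfloor|x|/(L+R)\rfloor}$. In the other direction, \eqref{GKS}
gives $g(kv)\ge(\tanh\beta J_v)^k$ for $v\in V$ and $k\ge1$. Together with
H\"older's inequality, this shows that $\K$ is a compact, convex and symmetric
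neighbourhood of $0$, and that $\hat g$ is finite in its interior.

The second expansion uses the conditioning on a cluster of~\cite{Ai,AG}.

\begin{lem}\label{add}
For $E'\subset E\subset\E$,
\[
g_E=g_{E'}+\sum_{(a,b)}\sum_X w(a,b,X)\,G_{D(a,b,X)}(b,\cdot).
\]
Here $(a,b)$ runs over the edges of $E\setminus E'$ with both orientations, $X$ runs
over the finite sets of sites containing $0$, $D(a,b,X)\supset E'\ominus X$,
$w\ge0$, and
\begin{equation}\label{three}
\sum_{X\ni m}w(a,b,X)\le g(m)\,g(a-m)\qquad\text{for every } m\in\Z^d .
\end{equation}
\end{lem}

\begin{proof}
Add the edges of $E\setminus E'$ to $E'$ one at a time. By~\eqref{edge}, adding
$e=\{a,b\}$ to the current set $D$ increases $g_D(x)$ by the covariance
$\langle\sigma_0\sigma_x;\sigma_e\rangle_D$ times the factor
$\tau_e/(1+\tau_e\langle\sigma_e\rangle_D)\in(0,1)$, which does not depend on $x$.
It is therefore enough to show that
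\begin{equation}\label{cov}
\langle\sigma_0\sigma_x;\sigma_a\sigma_b\rangle_D
=\sum_{X\not\ni b}\nu_a(X)\,G_{D\ominus X}(b,x)
+\sum_{X\not\ni a}\nu_b(X)\,G_{D\ominus X}(a,x),
\end{equation}
with weights $\nu_y\ge0$, independent of $x$, such that
$\sum_{X\ni m}\nu_y(X)\le g(m)g(y-m)$ for $y=a,b$.

Suppose first that $D$ is finite, and set
\[
\nu_y(X)=Z_D(\emptyset)^{-2}\sum_{\partial\bn=0y,\ \partial\bn'=\emptyset}
W(\bn)W(\bn')\,\mathbf 1\{\text{the cluster of $0$ is $X$}\}.
\]
By~\eqref{switch}, $\sum_{X\ni m}\nu_y(X)=G_D(0,m)G_D(m,y)$, which gives the required
bound. Again by~\eqref{switch},
\[
\langle\sigma_0\sigma_x;\sigma_a\sigma_b\rangle_D
=Z_D(\emptyset)^{-2}\sum_{\partial\bn=0x\triangle ab,\ \partial\bn'=\emptyset}
W(\bn)W(\bn')\,\mathbf 1\{a\not\leftrightarrow b\}.
\]
Every cluster contains an even number of entries of the list $(0,x,a,b)$. So the
cluster $X$ of $0$ contains exactly one of $a,b$, say $a$, and does not contain
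$x$. Given $X$, the currents vanish on the edges leaving $X$, and the sum over the
currents outside $X$ equals $Z_{D\ominus X}(bx)Z_{D\ominus X}(\emptyset)$. In
$\nu_a(X)$ the sum inside $X$ is the same, and the sum outside is
$Z_{D\ominus X}(\emptyset)^2$. The ratio is $G_{D\ominus X}(b,x)$. This also vanishes
when $x\in X$ and $b\notin X$, so \eqref{cov} follows.

For infinite $D$, take finite sets increasing to $D$, along a subsequence on which
all the numbers $\nu_a(X),\nu_b(X)$ converge. The sets $X\not\subset\{|m|\le L\}$
have total $\nu_y$-weight at most $\sum_{|m|>L}g(m)$, uniformly along the sequence.
Hence \eqref{cov} and the bound pass to the limit.
\end{proof}

\head{Mass Gap}
Fix $t\in\partial\K$ and call $h(x)=(t,x)$ the \emph{height} of $x$. Along an edge
the height changes by at most $\rho=R|t|$. Fix $v_0\in V$ with $h(v_0)>0$. Let $H$
be the set of edges with both endpoints in $\{h\ge0\}$, and let
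\[
\cE=\{E:\ H\subset E\subset\E\}.
\]
These are the graphs that can be seen from a record height. The norms
\[
\|f\|_\eta=\sum_x|f(x)|\,e^{h(x)+\eta|x|},\qquad\eta\ge0,
\]
are submultiplicative under convolution. Since $\pm t/2$ lie in the interior of
$\K$, we can fix $\delta>0$ such that
\[
M=\sum_x g(x)\,e^{|h(x)|/2+\delta|x|}<\infty .
\]

The next lemma says that attempts succeed with probability bounded below.

\begin{lem}\label{half}
There is $c\in(0,1)$ such that $\hat g_H(\lambda t)\ge c\,\hat g(\lambda t)$ for all
$\lambda\in[0,1)$.
\end{lem}

\begin{proof}
Let $u=Nv_0$. The translate $H-u$ consists of the edges inside $\{h\ge-h(u)\}$.
Lemma~\ref{add} with $E=\E$ and $E'=H-u$, and \eqref{three} with $m=0$, give
\[
\hat g(\lambda t)\le\hat g_{H-u}(\lambda t)
+\hat g(\lambda t)\sum_{(a,b):\,\{a,b\}\notin H-u}g(a)\,e^{\lambda h(b)} .
\]
In this sum $h(a),h(b)\le\rho-Nh(v_0)$. By~\eqref{chi} we can choose $N$,
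independently of $\lambda$, so that the sum is at most $1/2$. Then
$\hat g_{H-u}(\lambda t)\ge\hat g(\lambda t)/2$. Finally, by~\eqref{GKS},
\[
g_H(x)\ge g_H(u)\,G_H(u,x)\ge(\tanh\beta J_{v_0})^N g_{H-u}(x-u).
\]
As $h(u)>0$, we may take $c=\frac12(\tanh\beta J_{v_0})^N$.
\end{proof}

The second estimate says that failed attempts are short.

\begin{lem}\label{attempt}
There is $c_0<\infty$ such that, for every $E\in\cE$,
\begin{equation}\label{one}
g_E=g_H+r_E+\sum_{y,E'}P_E(y,E')\,g_{E'}(\cdot-y),
\end{equation}
where $r_E\ge0$, the kernel $P_E\ge0$ has countable support in $\{h>0\}\times\cE$,
and
\[
\Big\|\,r_E+\sum_{E'}P_E(\cdot,E')\Big\|_\delta\le c_0 .
\]
\end{lem}

\begin{proof}
Expand $g_E-g_H$ by Lemma~\ref{add}, and consider the term $G_D(b,\cdot)$ indexed by
$(a,b,X)$. Since $\{a,b\}\notin H$, we have $h(b)\le\rho$. Let $m$ be a highest site
of $X$, with ties broken lexicographically; then $h(m)\ge0$. Expand $G_D(b,\cdot)$ by
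Lemma~\ref{exit} with $S=\{h\le h(m)\}$. Each resulting term $G_{D'}(y,\cdot)$ has
$h(y)>h(m)$ and
\[
D'\supset(H\ominus X)\ominus S=\E\ominus S\supset H+y .
\]
It therefore equals $g_{E'}(\cdot-y)$ with $E'=D'-y\in\cE$. Collecting these terms
into $P_E$ and the remainders into $r_E$ gives~\eqref{one}.

A site $y$ carrying such a term, or a part of the remainder, satisfies
$h(y)\le h(m)+\rho$. It also satisfies $h(y)\le h(y-b)+\rho$. Averaging these two
bounds, and using the triangle inequality, we get
\[
h(y)\le\tfrac12h(m)+\tfrac12h(y-b)+\rho,\qquad
|y|\le|m|+|a-m|+R+|y-b| .
\]
By~\eqref{three} and~\eqref{weights}, the total weight attached to given $m,a,b,y$ is
at most $g(m)g(a-m)g(y-b)$. Summing successively over $y$, $b$, $a$ and $m$ bounds
the norm by $c_0=|V|\,e^{\rho+\delta R}M^3$.
\end{proof}

Together, the two estimates give an exact renewal equation with a mass gap.

\begin{prop}
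There are $\eta>0$ and nonnegative functions $F,B,Y$ of finite norm $\|\cdot\|_\eta$
such that
\begin{equation}\label{renewal}
g=Y+B*\sum_{k\ge0}F^{*k}.
\end{equation}
Moreover $B(0)>0$, and the support of $F$ lies in $\{h>0\}$ and generates $\Z^d$.
\end{prop}

\begin{proof}
Define the kernels of $k$ consecutive failures by $P^0_E=\delta_{(0,E)}$ and
\[
P^{k+1}_E(y,E'')=\sum_{y',E'}P^k_E(y',E')\,P_{E'}(y-y',E''),
\]
and put $\pi^k_E=\sum_{E'}P^k_E(\cdot,E')$. Lemma~\ref{attempt} gives
$\|\pi_E^k\|_\delta\le c_0^k$.

Let $\lambda\in[0,1)$ and $\phi(E)=\hat g_E(\lambda t)<\infty$. By Lemma~\ref{half}
and monotonicity, $\phi(E')\ge c\,\phi(E)$ for all $E,E'\in\cE$. Hence~\eqref{one}
implies
\[
\sum_{y,E'}P_E(y,E')\,e^{\lambda h(y)}\phi(E')\le\phi(E)-\phi(H)\le(1-c)\,\phi(E).
\]
Iterating, and using $\phi(E')\ge c\,\phi(E)$ once more, we find
$\hat\pi^k_E(\lambda t)\le c^{-1}(1-c)^k$. Letting $\lambda\uparrow1$ gives
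$\|\pi^k_E\|_0\le c^{-1}(1-c)^k$. By H\"older's inequality, for $\alpha\in(0,1)$,
\[
\|\pi^k_E\|_{\alpha\delta}\le c^{-1}\big[(1-c)^{1-\alpha}c_0^{\alpha}\big]^k .
\]
Fix $\alpha$ so small that the bracket is less than $1$, and let $\eta=\alpha\delta$.

Now substitute~\eqref{one} into itself repeatedly. The part left unexpanded after $k$
steps is at most $\pi^k_E*g$, which tends to $0$. Therefore
\begin{equation}\label{success}
g_E=Y_E+\Pi_E*g_H,\qquad
\Pi_E=\sum_{k\ge0}\pi^k_E,\qquad
Y_E=\sum_{k\ge0}\sum_{y,E'}P^k_E(y,E')\,r_{E'}(\cdot-y).
\end{equation}
The norms $\|\Pi_E\|_\eta$ and $\|Y_E\|_\eta$ are bounded uniformly in $E\in\cE$. Also
$\Pi_E\ge\delta_0$, and $\Pi_E$ is supported in $\{h\ge0\}$.

To close the equation, expand $g_H$ by Lemma~\ref{exit} with $S=\{h\le0\}$. As in
the previous proof, the terms are translates of functions $g_E$:
\[
g_H=r+\sum_iw_i\,g_{E_i}(\cdot-y_i),\qquad E_i\in\cE,\quad 0<h(y_i)\le\rho .
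\]
By~\eqref{weights}, $\|r+\sum_iw_i\delta_{y_i}\|_\eta\le e^\rho M$.
Inserting~\eqref{success}, we obtain
\[
g_H=f+F*g_H,\qquad F=\sum_iw_i\,\Pi_{E_i}(\cdot-y_i),\qquad
f=r+\sum_iw_i\,Y_{E_i}(\cdot-y_i),
\]
with $\|F\|_\eta,\|f\|_\eta<\infty$. Since $F$ is supported in $\{h>0\}$ and $g_H$ in
$\{h\ge0\}$, we have $f(0)=1$. Summing the equation over $\Z^d$ then shows that
$\sum_xF(x)<1$, so $g_H=f*\sum_kF^{*k}$. Now~\eqref{success} with $E=\E$
gives~\eqref{renewal}, with $Y=Y_\E$ and $B=\Pi_\E*f$.

It remains to examine the support of $F$, which contains every $y_i$. Both weights
in~\eqref{step} are positive. So a term at a site of $S$ produces terms at all the
neighbours of that site in its current graph, and only edges at that site are
deleted in doing so. The $y_i$ therefore include every $v\in V$ with $h(v)>0$, and
$v+v_0$ for every $v\in V$ with $h(v)=0$. Since $V=-V$, they generate $\Z^d$.
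\end{proof}

The rest of the proof of Theorem~\ref{main} is the classical analysis of the Green
function of a random walk with drift; compare~\cite{NS,CI,LS}. We include it for
completeness.

\head{Geometry of $\K$}
Let $\mathcal N=\{s\in\R^d:|s-t|<\eta\}$. The transforms $\hat F,\hat B,\hat Y$ are
analytic on $\mathcal N+i\R^d$, and $\hat B>0$ on $\mathcal N$. By~\eqref{renewal},
for $s\in\mathcal N$ we have $\hat g(s)<\infty$ if and only if $\hat F(s)<1$. Write
\[
\mu(s)=\nabla\hat F(s),\qquad Q(s)=\nabla^2\hat F(s).
\]
The support of $F$ lies in $\{h>0\}$, so $(t,\mu(s))>0$. It spans $\R^d$, so $Q(s)$ is
positive definite. Consequently, inside $\mathcal N$, the boundary $\partial\K$ is the
regular analytic level set $\{\hat F=1\}$. Its outer normal is $\mu/|\mu|$, and its
second fundamental form is the restriction of $Q/|\mu|$ to $\mu^\perp$.

Since $t$ was arbitrary, $\partial\K$ is a compact analytic hypersurface with positive
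definite second fundamental form. In particular it is strictly convex, and
$\kappa_\beta$ has a positive minimum. The outer normal is then a bijection from
$\partial\K$ onto $\mathbb S^{d-1}$ with invertible differential. Its inverse
$n\mapsto s(n)$ is analytic, and so is $\xi_\beta(n)=(s(n),n)$.

\head{Local Limit Asymptotics}
Consider the sites $x$ for which $s=s(n_x)$ satisfies $|s-t|\le\eta/2$. All estimates
below are uniform in such $x$. Write $\mu=\mu(s)$ and $Q=Q(s)$. Then
\[
\hat F(s)=1,\qquad (s,x)=\xi_\beta(n_x)|x|,\qquad x=T\mu\ \text{ with }\ T=|x|/|\mu| .
\]
The term $Y(x)e^{(s,x)}\le\|Y\|_\eta e^{-\eta|x|/2}$ is negligible. For the other term
in~\eqref{renewal} we pass to continuous time:
\[
B*\sum_{k\ge0}F^{*k}=\int_0^\infty q_\ell\,d\ell,\qquad
q_\ell=e^{-\ell}\sum_{k\ge0}\frac{\ell^k}{k!}\,B*F^{*k}.
\]
For $|s'-t|\le3\eta/4$, Fourier inversion gives
\begin{equation}\label{fourier}
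q_\ell(x)\,e^{(s',x)}=\int_{[-\pi,\pi]^d}\hat B(s'+ip)\,
e^{\ell(\hat F(s'+ip)-1)-i(p,x)}\,\frac{dp}{(2\pi)^d}.
\end{equation}
A finite part of the support of $F$ generates $\Z^d$. Hence, for $p\in[-\pi,\pi]^d$,
\begin{equation}\label{aper}
\hat F(s')-\operatorname{Re}\hat F(s'+ip)
=\sum_yF(y)\,e^{(s',y)}\big(1-\cos(p,y)\big)\ge c_1|p|^2 ,
\end{equation}
where $c_1,c_2,\dots$ denote positive constants.

Put $\ell=T+\zeta\sqrt T$, and first fix $\zeta$. Take $s'=s$ and $p=p'/\sqrt T$
in~\eqref{fourier}. The exponent becomes $i\zeta(p',\mu)-\frac12(p',Qp')+o(1)$,
and~\eqref{aper} provides a Gaussian dominating function. So, as $T\to\infty$,
\begin{equation}\label{llt}
T^{d/2}q_\ell(x)\,e^{(s,x)}=
\frac{\hat B(s)}{\sqrt{(2\pi)^d\det Q}}\;e^{-\zeta^2(\mu,Q^{-1}\mu)/2}+o(1).
\end{equation}

To integrate over $\zeta$ we need a bound valid for all $\ell\ge0$. Take
$s'=s-\operatorname{sgn}(\zeta)\,\mu/\sqrt T$. For large $T$, Taylor's formula gives
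\[
\ell\big(\hat F(s')-1\big)-(s'-s,x)\le(\ell-T)(s'-s,\mu)+c_2\,\ell/T
\le c_2-c_3|\zeta| .
\]
By~\eqref{fourier} and~\eqref{aper},
$q_\ell(x)e^{(s,x)}\le c_4(1+\ell)^{-d/2}e^{-c_3|\zeta|}$. Either $\ell\ge T/2$ or
$T\le4\zeta^2$, so $T/(1+\ell)\le4(1+\zeta^2)$. The left side of~\eqref{llt} is
therefore at most $c_5(1+\zeta^2)^{d/2}e^{-c_3|\zeta|}$.

We may now integrate~\eqref{llt} with $d\ell=\sqrt T\,d\zeta$, by dominated
convergence. The result is~\eqref{OZ}, with
\[
\Psi_\beta(n)=\frac{\hat B(s)\,|\mu|^{(d-1)/2}}
{\sqrt{(2\pi)^{d-1}\,(\mu,Q^{-1}\mu)\det Q}},\qquad s=s(n).
\]
This expression is positive and analytic in $n$. Finitely many of the balls
$\{|s-t|<\eta/2\}$ cover $\partial\K$, so the error term is uniform in the direction.
The local expressions for $\Psi_\beta$ agree where they overlap, because each is the
limit of $g(x)|x|^{(d-1)/2}e^{\xi_\beta(n_x)|x|}$ as $|x|\to\infty$ and $n_x\to n$. This
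completes the proof of Theorem~\ref{main}.\qed

\end{document}
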